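\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mf}{\mathfrak}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bJ}{\mathbf{J}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
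\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{{\bf Quantum momentum maps on coadjoint orbits\\ of arbitrary Lie groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a homogeneous symplectic manifold of an arbitrary Lie group can be quantized together with its symmetry. The action lifts to a Fedosov $*$-product whose Weyl curvature is the symplectic form, and every classical momentum map lifts to a quantum one. Neither an invariant connection nor a polarization is assumed.

As a consequence, every coadjoint orbit of every Lie group carries a covariant $*$-product. More generally, Dirac's rule can be imposed exactly on any finite dimensional transitive Lie algebra of observables.

For hamiltonian actions which are not transitive, quantum momentum maps are shown to exist near each point of an open dense subset.
\end{abstract}

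\section{Introduction}

A classical system with symmetry consists of a symplectic manifold $(M,\omega)$ and a Lie algebra of distinguished observables. It is elementary if these observables act transitively, and the elementary systems of a Lie group are, up to coverings, its coadjoint orbits. To quantize $M$ in the sense of Bayen, Flato, Fronsdal, Lichnerowicz and Sternheimer \cite{BFFLS} is to give a $*$-product, that is, an associative multiplication
$$f*g=fg+\frac{\nu}{2}\{f,g\}+\sum_{r\geq 2}\nu^{r}C_{r}(f,g)$$
on $C^{\infty}(M)[[\nu]]$ with unit $1$ and with bidifferential coefficients. Here $\nu$ stands for $-i\hbar$. We call the product {\em symmetric} if $C_r(f,g)=(-1)^rC_r(g,f)$. Dirac's rule
\begin{equation}\label{eq:dirac}
f*g-g*f=\nu\{f,g\}
\end{equation}
cannot hold for all observables \cite{V}. One asks instead that it hold for the components $J_X$, $X\in\g$, of the momentum map. A $*$-product with this property is called {\em covariant} \cite{ACMP}. Covariant products on coadjoint orbits are the starting point of the program, going back to \cite{BFFLS} \cite{Fr}, of carrying out the orbit method by deformation quantization.

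It is more natural to let the momentum map acquire corrections. One then looks for series $\bJ_X=J_X+O(\nu)$, linear in $X$, such that
\begin{equation}\label{eq:qmm}
\bJ_X*\bJ_Y-\bJ_Y*\bJ_X=\nu\,\bJ_{[X,Y]} .
\end{equation}
Xu \cite{X} introduced such {\em quantum momentum maps} for invariant $*$-products, and asked whether a classical momentum map always gives rise to one. When the action preserves a connection, this is well understood through the work of Fedosov \cite{F2}, Gutt--Rawnsley \cite{GR}, M\"uller-Bahns--Neumaier \cite{MN} and Reichert--Waldmann \cite{RW}. Some invariant $*$-products then have a quantum momentum map, although others need not. Without an invariant connection, no Fedosov $*$-product is invariant \cite[Section 6]{X}, and the action itself has to be corrected. Following \cite{Bo}, we therefore take Equation (\ref{eq:qmm}) alone as the definition. The basic case of the existence problem is then the following:

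\begin{quote}
Does every coadjoint orbit carry a $*$-product with a quantum momentum map?
\end{quote}

Positive answers have been obtained for one class of orbits at a time. Arnal, Cortet and Ludwig treated nilpotent, exponential and more general solvable groups \cite{AC1} \cite{AC2} \cite{ACL}. Arnal--Ludwig--Masmoudi treated polarized orbits \cite{ALM}, and Alekseev--Lachowska those governed by a Shapovalov pairing \cite{AL}. For nilpotent orbits of complex semisimple groups, the problem is essentially Premet's conjecture that every finite $W$-algebra has a one dimensional representation \cite{L0}. This was first settled case by case (see \cite{Pr}), and Losev later quantized all orbits of these groups by a uniform method \cite{L2}. To our knowledge, the general case has remained open. The obstructions lie in the second cohomology of the isotropy algebra, which need not vanish.

In this paper we show that the answer is affirmative for all Lie groups. More precisely, we prove the following (Theorem \ref{thm:main}):

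\begin{quote}
{\em If a Lie group acts transitively on $(M,\omega)$ by symplectic diffeomorphisms, then the action lifts to a Fedosov $*$-product with Weyl curvature $\omega$, and every momentum map lifts to a quantum momentum map.}
\end{quote}

The group need not be connected, algebraic or of type I. It follows that every coadjoint orbit has a covariant $*$-product in the original sense of Equation (\ref{eq:dirac}) (Corollary \ref{cor:dirac}).

The proof reduces the problem to a single point $\xi$ of the orbit. There we need a homomorphism from $\g$ to the formal Weyl algebra of the tangent space, which we call a ``realization" of $\xi$. In Section 3 we construct one canonically. Since a realization has no automorphisms, the whole stabilizer of $\xi$ acts on a canonical one, however complicated its group of components may be. In Section 4, the Maurer--Cartan form turns the realization into a Fedosov connection.

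Two ingredients of the construction come from elsewhere. The reduction along abelian and Heisenberg ideals is a formal version of the induction of Mackey, Kirillov, Dixmier and Duflo \cite{Di} \cite{Du}. It ends at a semisimple Lie algebra, where we use Losev's idea of applying the theory of Bezrukavnikov--Kaledin \cite{BK} to a partial resolution of the orbit closure. We need that case over $\R$ and with a normalization, so a proof is included in the Appendix.

For actions which are not transitive we make no global claim. We do show, in Section 5, that for an arbitrary hamiltonian action the local obstructions are confined to a closed nowhere dense set.

\section{Weyl algebras and Fedosov quantization}

This section fixes notation and collects the facts we need from \cite{F1} \cite{F2} (see also \cite[Section 2]{X}).

Let $V$ be a symplectic vector space over a field $k$ of characteristic zero, with linear coordinates $y^1,\dots,y^{2n}$ and $\pi^{ij}=\{y^i,y^j\}$. The {\em Weyl algebra} $W=W(V)$ is $k[[y,\nu]]$ with the Moyal product
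$$a*b=\sum_{r\ge0}\frac{1}{r!}\Big(\frac{\nu}{2}\Big)^r\pi^{i_1j_1}\cdots\pi^{i_rj_r}\,
(\partial_{i_1}\cdots\partial_{i_r}a)(\partial_{j_1}\cdots\partial_{j_r}b).$$
Its center is $k[[\nu]]$. In $W$, and in any $*$-algebra, we write
$$[a,b]_\nu=\nu^{-1}(a*b-b*a),\qquad \ad a=[a,\cdot\,]_\nu .$$
Give $y^i$ degree $1$ and $\nu$ degree $2$, and let $W_m$ consist of the series whose terms have degree at least $m$. Then $[W_l,W_m]_\nu\subset W_{l+m-2}$. By a {\em quadratic} element we mean a homogeneous polynomial $Q$ of degree two in $y$ with coefficients in $k$. One has $\ad Q=\{Q,\cdot\,\}$, and the quadratic elements form the Lie algebra of $Sp(V)$.

The substitution $\nu\mapsto-\nu$ is an antiautomorphism $\tau$ of $W$. Its fixed points form a Lie algebra $W^+$ under $[\,,]_\nu$, and we set $W_m^+=W_m\cap W^+$. Let $\cN=\exp W_3^+$ be the group of the pronilpotent Lie algebra $W_3^+$, and put
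$$\widetilde\cG=Sp(V)\ltimes\cN .$$
This group has Lie algebra $W_2^+$ and acts on $W$. Every continuous $k[[\nu]]$-linear derivation of $W$ has the form $\ad a$. Hence the image $\cG$ of $\widetilde\cG$ is the group of all continuous $k[[\nu]]$-algebra automorphisms of $W$ commuting with $\tau$. The word ``conjugate" will refer to $\cG$.

\begin{lem}\label{lem:linear}
\begin{enumerate}
\item Let a reductive algebraic group $R$, possibly disconnected, act on $W$ through $\cG$, rationally on each $W/W_m$. Then the action is conjugate to an action through $Sp(V)$.
\item Let $Q$ be quadratic and $\lambda\in\nu^2k[[\nu^2]]$. If $Q+\lambda$ is conjugate to a quadratic element, then $\lambda=0$.
\end{enumerate}
\end{lem}
\pf (i) The lowest term by which the action differs from its linear part is a 1-cocycle of $R$ in a finite dimensional rational module. It is a coboundary, so it can be removed by an element of $\cN$ of the same degree. These corrections converge.

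(ii) Write $Q+\lambda=\exp(\ad F)Q'$ with $F\in W_3^+$ and $Q'$ quadratic. The terms of degree two give $Q'=Q$. Thus $\exp(\ad F)$, and therefore its logarithm $\ad F$, commutes with $\ad Q$. So $\{Q,F\}$ is central. It vanishes at $y=0$, hence is zero, and $\lambda=0$. \qed

Now let $M$ be a symplectic manifold and $k=\R$ or $\C$. The algebras $W(T_xM\otimes k)$ form the Weyl bundle. Consider a connection on it which, in a symplectic frame, has the form
$$D=d+\ad A,\qquad A=A_1+A_2+\gamma .$$
Here $A_1$ is linear in $y$, with $\ad A_1=-\delta$ and $\delta=dx^i\wedge\partial/\partial y^i$. The term $A_2$ is the connection form of a symplectic connection on $TM\otimes k$, and $\gamma$ is a one-form with values in $W_3$. One calls $D$ a {\em Fedosov connection} if $dA+\frac12[A,A]_\nu$ is a scalar two-form. The part of degree one of this condition says that $A_2$ has no torsion. The scalar two-form, taken with the sign for which its leading term is $\omega$, is the {\em Weyl curvature}.

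\begin{thm}[Fedosov]\label{thm:fedosov}
The map $\sigma(a)=a|_{y=0}$ is a bijection from the flat sections of a Fedosov connection onto $C^\infty(M,k)[[\nu]]$. The coefficients of $\sigma^{-1}$ are differential operators, and the fiberwise product of flat sections becomes a $*$-product. Two such products are equivalent iff their Weyl curvatures are cohomologous.
\end{thm}

The inverse of $\sigma$ is given by an explicit iteration, so it depends smoothly on any parameters in $D$. If $A$ takes its values in $W^+$, then $\tau$ commutes with $D$ and $\sigma$, and the $*$-product is symmetric.

\section{Realizations in the Weyl algebra}

Let $\g$ be a finite dimensional Lie algebra over $k$ and $\xi\in\g^*$. Put $B_\xi(X,Y)=\xi([X,Y])$. We write $\perp$ for orthogonality with respect to $B_\xi$, and $\g_\xi=\g^\perp$.

\begin{defi}
A realization of $(\g,\xi)$ is a Lie algebra homomorphism $\mu:\g\to W(V)^+$ such that
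$$\dim V=\operatorname{rank}B_\xi\qquad\text{and}\qquad \mu(X)\equiv\xi(X)\bmod W_1 .$$
It is normalized if $\mu(Y)-\xi(Y)$ is conjugate to a quadratic element for every $Y\in\g_\xi$ whose adjoint action on $\g$ is semisimple. Two realizations are equivalent if they are intertwined by a continuous $k[[\nu]]$-algebra isomorphism.
\end{defi}

Let $\mu_1(X)\in V^*$ be the term of degree one in $\mu(X)$. Then
$$\{\mu_1(X),\mu_1(Y)\}=B_\xi(X,Y).$$
By the condition on the dimension, $\mu_1$ is onto and has kernel $\g_\xi$. Therefore $\mu(\g)$ generates $W$ as a topological $k[[\nu]]$-algebra. In particular, {\em an equivalence between two realizations is unique}, and it commutes with $\tau$. Also, a central element $Z$ of $\g$ has central image, so $\mu(Z)=\xi(Z)$ if $\mu$ is normalized.

Our goal in this section is the following

\begin{thm}\label{thm:canonical}
Let $k=\R$ or $\C$. To every pair $(\g,\xi)$ one can assign an equivalence class of normalized realizations, in such a way that
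\begin{enumerate}
\item every isomorphism of pairs carries the assigned class to the assigned class;
\item the assigned realizations vanish on every ideal of $\g$ contained in $\ker\xi$.
\end{enumerate}
\end{thm}

We first describe two ways of passing from a subalgebra to $\g$. Both work over any field of characteristic zero. The first is modeled on produced representations \cite{Bl}.

\begin{lem}\label{lem:induce}
Let $\p\subset\g$ be a subalgebra with $\p^\perp\subset\p$. A realization $\mu'$ of $(\p,\xi|_\p)$ induces a realization $\mu$ of $(\g,\xi)$, whose class depends only on $\g$, $\xi$, $\p$ and the class of $\mu'$. It agrees with $\mu'$ on the center of $\g$, and it is normalized if $\mu'$ is.
\end{lem}
\pf Let $m$ be the codimension of $\p$. Since $\p^\perp\subset\p$, we have $\g_\xi\subset\p$ and
\begin{equation}\label{eq:rank}
\operatorname{rank}B_\xi=\operatorname{rank}(B_\xi|_\p)+2m .
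\end{equation}

Let $\hat P\subset\hat G$ be the formal groups of $\p\subset\g$. By a {\em chart} we mean coordinates $q^1,\dots,q^m$ on $\hat P\backslash\hat G$, centered at the base point, together with a section of $\hat G\to\hat P\backslash\hat G$ through the identity. A chart identifies the $\hat P$-invariant vector fields on $\hat G$ with the Lie algebra
$$\mf A=\operatorname{Der}k[[q]]\ltimes\p[[q]].$$
The left invariant vector fields give a homomorphism $\iota:\g\to\mf A$. If $e_i\in\g$ is the tangent vector to the section in the direction $q^i$, then $\iota(e_i)$ equals $\partial/\partial q^i$ at $q=0$. For $X\in\p$, $\iota(X)$ equals $X$ at $q=0$.

Let $W'$ be the Weyl algebra in which $\mu'$ takes its values. Let $\cB$ be the algebra of polynomials in $p_1,\dots,p_m$ with coefficients in $W'[[q]]$, under the Moyal product with $[p_i,q^j]_\nu=\delta_i^j$. Define $\Lambda:\mf A\to\cB$ by
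$$\Lambda\Big(\sum f^i(q)\frac{\partial}{\partial q^i}+w(q)\Big)=\sum f^i(q)\,p_i+\mu'(w(q)).$$
For functions of $(q,p)$ which are affine in $p$, the Moyal bracket equals the Poisson bracket. Hence $\Lambda$ is a Lie algebra homomorphism, and its values are even in $\nu$.

Let $\epsilon:\cB\to k$ be the character which kills the maximal ideal of $W'[[q]]$ and sends $p_i$ to $\xi(e_i)$. Then $\epsilon\Lambda\iota=\xi$. The completion of $\cB$ at $\ker\epsilon$ is the Weyl algebra in $q^i$, $p_i-\xi(e_i)$ and the variables of $W'$. By Equation (\ref{eq:rank}), $\mu=\Lambda\iota$ is a realization of $(\g,\xi)$.

Replacing $\mu'$ by an equivalent realization clearly preserves the class of $\mu$. Consider next a second chart, giving $\tilde\iota$ and $\tilde\epsilon$. We claim that $\cB$ has an automorphism $\phi$ which preserves $W'[[q]]$ and satisfies $\phi\Lambda\iota=\Lambda\tilde\iota$.

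For a change of coordinates, let $\cB$ act on $W'$-valued half-densities, with $p_i=\nu\,\partial/\partial q^i$. This action is faithful, and $\sum f^ip_i$ acts as $\nu$ times the Lie derivative. The natural action of the coordinate change on these operators gives $\phi$.

A change of section replaces $\iota$ by $\exp(\ad w)\iota$, where $w\in\p[[q]]$ and $w(0)=0$. Here we take $\phi=\exp(\ad\mu'(w))$. The series converges because $\ad\mu'(w)$ sends $p_i$ into $W'[[q]]$ and raises the order in $q$ on $W'[[q]]$. This proves the claim.

A character of $\cB$ which kills the maximal ideal of $W'[[q]]$ is determined by its values on the elements $\Lambda\iota(e_i)$. Therefore $\tilde\epsilon\phi=\epsilon$, and $\phi$ extends to an equivalence between the two realizations.

If $Z$ is central in $\g$, then $Z\in\p$ and $\iota(Z)=Z$, so $\mu(Z)=\mu'(Z)$.

Finally, let $\mu'$ be normalized and let $Y\in\g_\xi$ act semisimply on $\g$. We may assume that $\mu'(Y)-\xi(Y)$ is quadratic. Choose a $Y$-stable complement $\mf m$ to $\p$, and use the chart $q\mapsto\exp q$, $q\in\mf m$. In this chart $\iota(Y)$ is the sum of the constant $Y$ and the linear vector field $q\mapsto-[Y,q]$. Since $\xi([Y,q])=0$, we get
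$$\mu(Y)-\xi(Y)=\mu'(Y)-\xi(Y)-\langle p-\xi|_{\mf m},[Y,q]\rangle ,$$
which is quadratic. \qed

\begin{lem}\label{lem:heis}
Let $\n=E\oplus kc$ be an ideal of $\g$, where $c$ is central in $\g$, $\xi(c)=1$, $\xi(E)=0$ and $[\n,\n]\subset kc$. Assume that $B_\xi$ is nondegenerate on $E$, and put $\p=E^\perp$. Then a realization $\mu'$ of $(\p,\xi|_\p)$ with $\mu'(c)=1$ canonically determines a realization $\mu$ of $(\g,\xi)$. It agrees with $\mu'$ on the center of $\g$, and it is normalized if $\mu'$ is.
\end{lem}
\pf Since $\p=\n^\perp$ and $\n$ is an ideal, $\p$ is a subalgebra. We have $\g=\p\oplus E$ and $[\p,E]\subset\n\cap\ker\xi=E$. The action of $\p$ on $E$ preserves $B_\xi$.

Consider the Weyl algebra whose space of linear elements is $E$, with $[v,w]_\nu=B_\xi(v,w)$. For $X\in\p$, let $Q(X)$ be the quadratic element with $[Q(X),v]_\nu=[X,v]$ for $v\in E$. In the completed tensor product of this algebra with the Weyl algebra of $\mu'$, set
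$$\mu(X+v)=\mu'(X)+Q(X)+v,\qquad X\in\p,\ v\in E .$$
The map $Q$ is a homomorphism, $\mu(c)=1$, and $[v,w]=B_\xi(v,w)c$ in $\g$. So $\mu$ is a homomorphism. The ranks add because $\g=\p\oplus E$ is an orthogonal sum. The last two assertions follow from the formula, since $\g_\xi\subset\p$. \qed

The remaining ingredient is proved in the Appendix.

\begin{pro}\label{pro:ss}
Let $k=\R$ or $\C$. To every pair $(\g,\xi)$ with $\g$ semisimple one can assign a class of normalized realizations, compatibly with isomorphisms of pairs.
\end{pro}

\noindent{\bf Proof of Theorem \ref{thm:canonical}.}\ We use induction on $\dim\g$.

{\em Case 1.} The largest ideal $\mf k$ contained in $\ker\xi$ is nonzero. Compose $\g\to\g/\mf k$ with the realization assigned to the quotient. The result is a normalized realization.

From now on assume $\mf k=0$. Let $\n$ be the largest nilpotent ideal of $\g$, let $\mf z_2$ be the second term of the upper central series of $\n$, and let $\mf a$ be the center of $\mf z_2$. Then $\mf a$ is an abelian ideal of $\g$ which contains the center of $\n$.

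{\em Case 2.} $\mf a^\perp\neq\g$. Then $\p=\mf a^\perp$ is a proper subalgebra, and $\p^\perp=\mf a+\g_\xi\subset\p$. Apply Lemma \ref{lem:induce} to the realization assigned to $(\p,\xi|_\p)$.

Assume now also that $\mf a^\perp=\g$. Then $[\g,\mf a]\subset\mf a\cap\ker\xi$. The latter space is thus an ideal, and so is zero. Hence $\mf a$ is central in $\g$ and $\xi$ is injective on it.

If $\n\neq0$, it follows that $\mf a=kc$ is the center of $\n$, where $\xi(c)=1$. The image of $[\n,\n]$ in $\n/kc$ is an ideal. It meets the center $\mf z_2/kc$ trivially, since $[\n,\n]$ commutes with $\mf z_2$. As $\n/kc$ is nilpotent, this image is zero. So $[\n,\n]\subset kc$, and $B_\xi$ is nondegenerate on $E=\n\cap\ker\xi$.

{\em Case 3.} $E\neq0$. The realization assigned to $E^\perp$ is normalized, so it sends $c$ to $1$. Apply Lemma \ref{lem:heis}.

{\em Case 4.} $\n=0$ or $\n=kc$. The radical of $\g$ has its derived algebra in $\n$, which is central. The radical is therefore nilpotent, and equal to $\n$. Thus $\g=[\g,\g]\oplus\n$ with $[\g,\g]$ semisimple. Use Proposition \ref{pro:ss} on $[\g,\g]$, and put $\mu=\xi$ on $\n$.

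All the subspaces used above are determined by the pair $(\g,\xi)$, which gives (i). Property (ii) is ensured by Case 1. \qed

\section{Quantum momentum maps}

Let a Lie group $G$ act on $(M,\omega)$ by symplectic diffeomorphisms $\Phi_g$. For $X\in\g$ put
$$\hat Xf=\frac{d}{dt}\Big|_{t=0}f\circ\Phi_{\exp(-tX)} .$$
A momentum map is an equivariant map $J:M\to\g^*$ with $\hat X=\{J_X,\cdot\,\}$.

\begin{defi}
A lift of the action to a $*$-product is an action of $G$ on the $*$-algebra by automorphisms
$$T_gf=\Big(f+\sum_{r\geq1}\nu^rT_{g,r}f\Big)\circ\Phi_g^{-1},$$
where the $T_{g,r}$ are differential operators depending smoothly on $g$.
\end{defi}

We can now state the main result.

\begin{thm}\label{thm:main}
Let a Lie group $G$ act transitively on $(M,\omega)$ by symplectic diffeomorphisms. There is a real symmetric Fedosov $*$-product on $M$, with Weyl curvature $\omega$, having the following properties.
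\begin{enumerate}
\item The action has a lift $T$.
\item Every momentum map $J$ has a quantum momentum map $\bJ=J+O(\nu^2)$, even in $\nu$, such that
$$T_g\bJ_X=\bJ_{\Ad_gX},\qquad \frac{d}{dt}\Big|_{t=0}T_{\exp tX}=[\bJ_X,\cdot\,]_\nu ,$$
and $\bJ_Z=J_Z$ for $Z$ in the center of $\g$.
\end{enumerate}
\end{thm}

Fix $o\in M$, with stabilizer $H$ and isotropy algebra $\h$. Let $f_X$ be the local hamiltonian of $\hat X$ which vanishes at $o$. Then
$$\{f_X,f_Y\}=f_{[X,Y]}+B(X,Y),$$
where $B$ is an $H$-invariant 2-cocycle on $\g$ with kernel $\h$. The following lemma contains all we need from Section 3. It lifts the action of $H$ to $\widetilde\cG$ rather than to $\cG$, and this is what controls the Weyl curvature.

\begin{lem}\label{lem:lift}
There are a real Weyl algebra $W=W(V)$ with $\dim V=\dim M$, a linear map $\mu:\g\to W_1^+$ and a smooth homomorphism $\rho:H\to\widetilde\cG$ such that
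\begin{gather*}
[\mu(X),\mu(Y)]_\nu=\mu([X,Y])+B(X,Y),\\
\rho(h)\mu(X)=\mu(\Ad_hX),\qquad d\rho=\mu|_\h .
\end{gather*}
Moreover, $\mu$ vanishes on the elements of $\h$ which are central in $\g$.
\end{lem}
\pf Let $\Gamma$ be the Zariski closure of $\Ad H$ in $GL(\g)$, and $\mf d$ its Lie algebra. The group $\Gamma$ preserves the bracket, the cocycle $B$ and the subalgebra $\h$. Let $\mf e=\g\oplus\R c$ be the central extension defined by $B$, and put $\mf f=\mf d\ltimes\mf e$. Define $\xi\in\mf f^*$ by $\xi(c)=1$ and $\xi(\mf d\oplus\g)=0$. The form $B_\xi$ restricts to $B$ on $\g$, and its kernel contains $\mf d$ and $c$. So it has rank $\dim M$.

Let $\mu$ be a realization of $(\mf f,\xi)$ in the class given by Theorem \ref{thm:canonical}. Since $\mu(c)=1$, its restriction to $\g$ satisfies the first identity. For $Y\in\h$, let $D_Y\in\mf d$ be its adjoint action. The elements $Y-D_Y$ commute with $\mf e$ and form a $\mf d$-stable subspace. They thus form an ideal of $\mf f$ inside $\ker\xi$, and
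\begin{equation}\label{eq:inner}
\mu(Y)=\mu(D_Y),\qquad Y\in\h .
\end{equation}
This gives the last assertion.

The group $\Gamma(\R)$ acts on the pair $(\mf f,\xi)$. By Theorem \ref{thm:canonical}(i) and the uniqueness of equivalences, there is a unique homomorphism $\alpha:\Gamma(\R)\to\cG$ with $\alpha(s)\circ\mu=\mu\circ s$. Each $W/W_m$ is an equivariant quotient of the tensor algebra of $\mf f$ over $\R[\nu]$, so the action on it is rational. Its differential is $D\mapsto\ad\mu(D)$, as one sees on the generators $\mu(\mf f)$.

By Mostow's theorem \cite{Mo}, $\Gamma=R\ltimes\Gamma_u$ over $\R$, with $R$ reductive and $\Gamma_u$ unipotent. By Lemma \ref{lem:linear}(i) we may assume that $\alpha$ maps $R(\R)$ into $Sp(V)$. For $D$ in the Lie algebra $\mf r$ of $R$, we then have
$$\mu(D)=Q(D)+\lambda(D),$$
where $Q=d\alpha|_{\mf r}$ takes quadratic values and $\lambda(D)\in\nu^2\R[[\nu^2]]$. A semisimple element $D\in\mf r$ acts semisimply on $\mf f$. As $\mu$ is normalized, Lemma \ref{lem:linear}(ii) gives $\lambda(D)=0$. Such elements span $\mf r$, so $\lambda=0$.

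Thus the homomorphism $R(\R)\to Sp(V)\subset\widetilde\cG$ has differential $\mu|_{\mf r}$. The group $\Gamma_u(\R)$ is connected and simply connected, and $\mu$ maps its Lie algebra into $W_2^+$. Since $\widetilde\cG$ is an inverse limit of Lie groups, this map integrates to a homomorphism $\Gamma_u(\R)\to\widetilde\cG$, which is $R(\R)$-equivariant. Together these give a homomorphism $\Gamma(\R)\to\widetilde\cG$ covering $\alpha$, with differential $\mu|_{\mf d}$. Let $\rho$ be its composition with $\Ad:H\to\Gamma(\R)$. By Equation (\ref{eq:inner}), $d\rho=\mu|_\h$. \qed

The passage from this lemma to a Fedosov connection follows the usual pattern of formal geometry (compare \cite{NT} \cite{BK}).

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}\ Let $\rho_0:H\to Sp(V)$ be the linear part of $\rho$. Since $\{\mu_1(X),\mu_1(Y)\}=B(X,Y)$, the assignment $\mu_1(X)\mapsto d_of_X$ identifies $V$ with $T_oM$ as a symplectic $H$-module. Sections of the Weyl bundle are thus smooth maps $a:G\to W$ with $a(gh)=\rho_0(h)^{-1}a(g)$.

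Choose a smooth map $u:G\to\cN$ such that
\begin{equation}\label{eq:u}
u(gh)=\rho_0(h)^{-1}u(g)\rho(h).
\end{equation}
Such a map is a section of a bundle over $M$ with fiber $\cN$. Filtering $\cN$ by degree exhibits this bundle as a tower of affine bundles, so a section exists.

Let $\theta$ be the left invariant Maurer--Cartan form, and define a $W_1^+$-valued one-form on $G$ by
$$A=u\cdot\mu(\theta)-du\,u^{-1}.$$
By Equation (\ref{eq:u}) and Lemma \ref{lem:lift}, right translation by $h\in H$ transforms $A$ by $\rho_0(h)^{-1}$. On the left invariant vector field of $Y\in\h$, the value of $A$ is
$$u\cdot\mu(Y)-\big(u\cdot\mu(Y)-d\rho_0(Y)\big)=d\rho_0(Y).$$
Decompose $A=A_1+A_2+\gamma$ by degree. It follows that $A_2$ is a symplectic connection on $M$, and that $A_1$ and $\gamma$ descend to one-forms on $M$ with values in the Weyl bundle. Moreover $A_1=\mu_1(\theta)$, and $\ad\mu_1(X)$ is differentiation along $\hat X_o=-\frac{d}{dt}|_{t=0}\exp(tX)o$. Hence $\ad A_1=-\delta$.

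The Maurer--Cartan equation gives
$$dA+\tfrac12[A,A]_\nu=u\cdot\Big(d\mu(\theta)+\tfrac12[\mu(\theta),\mu(\theta)]_\nu\Big)=\tfrac12B(\theta,\theta).$$
This form is scalar and does not involve $\nu$. So $D=d+\ad A$ is a Fedosov connection with Weyl curvature $\omega$. Its $*$-product is real and symmetric.

Write $a=u\cdot b$. The flat sections of $D$ then correspond to the smooth maps $b:G\to W$ satisfying
\begin{equation}\label{eq:flat}
b(gh)=\rho(h)^{-1}b(g),\qquad db+[\mu(\theta),b]_\nu=0 .
\end{equation}
These equations are invariant under left translation, so $G$ acts on the $*$-algebra. If $f=\sigma(a)$, the action is
$$(T_gf)(xH)=\sigma\big(u(x)\,u(g^{-1}x)^{-1}\cdot a(g^{-1}x)\big),\qquad x\in G .$$
The group $\cN$ preserves the filtration of $W$ and acts trivially on $W/W_1$. Since the coefficients of $\sigma^{-1}$ are differential operators, $T$ is a lift. This proves (i).

Let $J$ be a momentum map and $\xi_0=J(o)$. Then $\xi_0$ is $H$-invariant and $B=B_{\xi_0}$. So $\mu+\xi_0:\g\to W^+$ is an $H$-equivariant Lie algebra homomorphism. Consequently the maps
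$$b_X(g)=(\mu+\xi_0)(\Ad_g^{-1}X)$$
satisfy Equation (\ref{eq:flat}), and $[b_X,b_Y]_\nu=b_{[X,Y]}$. Put $\bJ_X=\sigma(u\cdot b_X)$. This series is even in $\nu$, and its leading term at $gH$ is $\xi_0(\Ad_g^{-1}X)=J_X(gH)$. Thus $\bJ$ is a quantum momentum map, and it is clearly equivariant. For any solution $b$ of Equation (\ref{eq:flat}),
$$\frac{d}{dt}\Big|_{t=0}b(\exp(-tX)g)=[\mu(\Ad_g^{-1}X),b(g)]_\nu=[b_X(g),b(g)]_\nu ,$$
so $\bJ$ generates $T$. If $Z$ is central, then $\Ad_g^{-1}Z$ is central and lies in $\h=\ker B$. Hence $\mu$ kills it, and $\bJ_Z=J_Z$. \qed

The corrections to $J$ can be absorbed into the product.

\begin{cor}\label{cor:dirac}
Let $M$ be a symplectic manifold, and $\g\subset C^\infty(M,\R)$ a finite dimensional Lie subalgebra whose hamiltonian vector fields span every tangent space. Then $M$ has a real symmetric $*$-product such that
$$f*g-g*f=\nu\{f,g\}\qquad\text{for all }f,g\in\g .$$
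In particular, every coadjoint orbit of every Lie group has a covariant $*$-product.
\end{cor}
\pf We may assume that $M$ is connected and that $1\in\g$. The evaluation map $J:M\to\g^*$ is then a local symplectic diffeomorphism into one coadjoint orbit of the simply connected group of $\g$. Pull back the $*$-product and the quantum momentum map of that orbit. We obtain series $\bJ_f=f+O(\nu^2)$ for $f\in\g$, even in $\nu$, with $\bJ_1=1$.

Fix $x\in M$, and let $\g_r$ consist of the elements of $\g$ whose $r$-jet at $x$ vanishes. By transitivity,
$$\g_{r+1}=\{f\in\g_r:\{\g,f\}\subset\g_r\}.$$
So for $l=\dim\g$ the sequence has become stationary, and $\g_l$ is an ideal contained in $\ker J(x)$. Such an ideal vanishes on the whole orbit, and therefore $\g_l=0$.

Thus $M\times\g$ embeds in the bundle of $l$-jets of functions. It follows that every linear map $\g\to C^\infty(M)$ is the restriction of a differential operator. Choose a series $\Psi=1+\nu^2\Psi_2+\nu^4\Psi_4+\cdots$ of differential operators with $\Psi f=\bJ_f$ for $f\in\g$. Then $\Psi^{-1}(\Psi f*\Psi g)$ is the required product. \qed

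\noindent{\bf Remark}\ \ Lifts and quantum momentum maps can be transported along an equivalence. So they exist for every $*$-product with characteristic class $[\omega]$ on a homogeneous hamiltonian space. In particular they exist for Fedosov's original product, built from any symplectic connection.

\medskip
The next example shows that neither the corrections to the action nor some condition on the class can be dropped.

\begin{ex}
{\rm (1) The functions $1,p,q,q^2,q^3$ span a nilpotent Lie algebra whose group acts transitively on $\R^2$. The flow of $q^3$ is nontrivial, but it fixes the origin and acts trivially on the tangent space there. It therefore preserves no connection. By \cite[Section 6]{X}, the uncorrected action preserves no Fedosov $*$-product.

(2) The cotangent bundle of the 2-torus, with angles $\varphi_1,\varphi_2$ and momenta $p_1,p_2$, is a coadjoint orbit of the product of two Euclidean groups of the plane. Take $\{p_i,\varphi_j\}=\delta_{ij}$, and consider the Moyal product of the constant bivector $\pi+\nu\,\partial_{p_1}\wedge\partial_{p_2}$. For any series $P_i=p_i+\nu a_i+\cdots$,
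$$[P_1,P_2]_\nu=\nu\Big(1+\frac{\partial a_2}{\partial\varphi_1}-\frac{\partial a_1}{\partial\varphi_2}\Big)+O(\nu^2).$$
The leading coefficient has nonzero integral over the torus, so this product has no quantum momentum map.}
\end{ex}

This leaves the following problem open.

\begin{quote}
{\bf Question}\ \ On a homogeneous hamiltonian space without an invariant connection, which characteristic classes belong to $*$-products with a quantum momentum map?
\end{quote}

\section{General hamiltonian actions}

We now drop transitivity. In this section functions are complex valued, except for the classical momentum map.

\begin{thm}\label{thm:generic}
Let $\g$ be a finite dimensional real Lie algebra, $M$ a symplectic manifold, and $J:\g\to C^\infty(M,\R)$ a Lie algebra homomorphism. There is an open dense subset of $M$, each point of which has a neighborhood on which every $*$-product admits a quantum momentum map lifting $J$.
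\end{thm}

For abelian $\g$ this follows from Darboux's theorem, and Garay--van Straten \cite{GvS} have proved finer statements for integrable systems. In general we need realizations in families.

\begin{lem}\label{lem:family}
The space $\g_\C^*$ is a finite union of smooth locally closed subvarieties $\cZ$ with the following property. The rank of $B_\xi$ is constant on $\cZ$, and near each point of $\cZ$ there are realizations $\mu_\xi$ of $(\g_\C,\xi)$ whose coefficients are holomorphic functions of $\xi\in\cZ$ on a common neighborhood.
\end{lem}
\pf Let $K\supset\C$ be an algebraically closed field. We claim that every pair over $K$ has a realization $\mu$ which equals $\xi$ on the center, and for which the coefficients of the images of a basis lie in a finitely generated $\C$-subalgebra of $K$.

Follow the induction in the proof of Theorem \ref{thm:canonical}. Passing to a quotient and Lemma \ref{lem:heis} preserve these two properties. So does Lemma \ref{lem:induce}, because in an exponential chart the coefficients of $\iota$ are polynomials over $\mathbb Q$ in the structure constants. It remains to treat a semisimple Lie algebra.

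Identify it with its dual, and let $\xi=s+e$ be the Jordan decomposition. Let $\mf l$ be the centralizer of $s$, and $\p=\mf l\oplus\mf u$ a parabolic subalgebra with Levi factor $\mf l$. The adjoint action of $\xi$ is invertible on $\mf u$, so $\mf u^\perp=\p$ and $\p^\perp\subset\p$. Also $\xi$ vanishes on $\mf u$. By Lemma \ref{lem:induce}, it suffices to realize $(\mf l,\xi)$. On the center of $\mf l$ put $\mu=\xi$. The pair $([\mf l,\mf l],e)$ is isomorphic to one defined over $\C$, by the classification of semisimple Lie algebras and their nilpotent orbits. Proposition \ref{pro:ss} realizes it with coefficients in $\C$. This proves the claim.

Now let $\cZ$ be an irreducible closed subvariety of $\g_\C^*$. Apply the claim to its generic point, with $K$ an algebraic closure of $\C(\cZ)$. The coefficients lie in a finitely generated domain $C\supset\C[\cZ]$. The morphism $\operatorname{Spec}C\to\cZ$ is dominant, so it has local holomorphic sections over a dense Zariski open subset. Shrinking this subset, we may assume that it is smooth and that the rank is constant on it. Its complement in $\cZ$ has smaller dimension, and we conclude by induction. \qed

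\noindent{\bf Proof of Theorem \ref{thm:generic}.}\ Regard $J$ as a map $M\to\g^*$. The finitely many locally closed sets $J^{-1}(\cZ)$ cover $M$, so the union of their interiors is dense. Hence the points near which $J$ has constant rank and takes values in a single $\cZ$ form an open dense set.

Let $U$ be a small neighborhood of such a point $x$. Then $N=J(U)$ is a Poisson submanifold of $\g^*$ of constant rank, and $J:U\to N$ is a Poisson submersion. Choose a transversal $\Sigma\subset N$ to the symplectic leaves through $J(x)$, and a complement $\mf m$ to $\g_{J(x)}$ in $\g$. The map $(\xi,z)\mapsto\exp(z)\cdot\xi$ is a chart of $N$, defined near $(J(x),0)$ in $\Sigma\times\mf m$.

Let $\theta$ be the pullback of the Maurer--Cartan form by $\exp|_{\mf m}$. As in the proof of Theorem \ref{thm:main}, the form $(\mu_\xi-\xi)(\theta)$ defines a Fedosov connection on the leaf through $\xi$. Here $k=\C$, and the linear part of the form identifies $V$ with the complexified tangent spaces. The sections $\mu_\xi(\Ad_{\exp z}^{-1}X)$ are flat. Everything depends smoothly on $\xi\in\Sigma$. We thus get a symmetric leafwise $*$-product on $N$, with a quantum momentum map for the inclusion $N\subset\g^*$.

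Shrink $N$ to a box in Darboux coordinates $(t,q,p)$, where $t$ labels the leaves. Any two symmetric leafwise $*$-products on it are equivalent \cite[Appendix B]{X}. So we may assume that ours is the Moyal product in $(q,p)$.

The functions $J^*t$, $J^*q$, $J^*p$ are independent and satisfy canonical relations. By the Carath\'eodory--Jacobi--Lie theorem they are part of a Darboux system near $x$. For the Moyal product of that system, $J^*$ is an algebra homomorphism. It carries the quantum momentum map on $N$ to one near $x$. Finally, all $*$-products on a ball are equivalent. \qed

\section{Appendix (Semisimple Lie algebras)}

Here we prove Proposition \ref{pro:ss}. The method is Losev's \cite{L2}. He works with a $\mathbb Q$-factorial terminalization, which involves a choice. We resolve only the singularities of codimension two, as Namikawa does in \cite{Na}. This is canonical, and so it works over $\R$.

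A {\em quantization} of a smooth algebraic symplectic variety $(\cY,\omega)$ over $k$ is a sheaf $\cQ$ of flat complete $k[[\nu]]$-algebras, with an identification $\cQ/\nu\cQ=\cO_\cY$ under which $[\,,]_\nu$ induces the Poisson bracket. The completions of $\cQ$ form a bundle of Weyl algebras with a flat connection, whose flat sections are the sections of $\cQ$.

The {\em period} $\Per(\cQ)\in H^2_{DR}(\cY)[[\nu]]$ is the obstruction to lifting this flat bundle through the central extension $\ad:W\to\operatorname{Der}W$. This obstruction commutes with pullback. When the structure group is reduced to $Sp(V)$ and the connection form is lifted to $W$, it is the class of the Weyl curvature. Passing to the opposite algebra and replacing $\nu$ by $-\nu$ gives a quantization whose period is obtained by replacing $\nu$ by $-\nu$ (see \cite[Section 2.3]{L1}).

We use the following two results. The first is a special case of \cite[Theorem 1.8]{BK}.

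\begin{thm}[Bezrukavnikov--Kaledin]\label{thm:bk}
If $H^1(\cY,\cO)=H^2(\cY,\cO)=0$, the period is a bijection from the isomorphism classes of quantizations of $\cY$ onto $[\omega]+\nu H^2_{DR}(\cY)[[\nu]]$.
\end{thm}

\begin{thm}[Hinich \cite{Hi}, Panyushev \cite{Pa}]\label{thm:hp}
The normalization of a nilpotent orbit closure in a complex semisimple Lie algebra is Gorenstein and has rational singularities.
\end{thm}

Let $\g$ be semisimple over $k=\R$ or $\C$, and let $S$ be its adjoint group, regarded as a connected algebraic group over $k$. Let $O$ be the algebraic orbit of $\xi$, and $\cX$ the normalization of its closure.

\begin{lem}\label{lem:resolution}
The orbit $O$ is an open dense subset of a smooth symplectic $k$-variety $\cY$, canonically attached to $(\g,\xi)$, with
$$H^0(\cY,\cO)=k[\cX],\qquad H^1(\cY,\cO)=H^2(\cY,\cO)=0 .$$
\end{lem}
\pf The construction below is defined over $k$, and its properties can be checked over $\C$. Write $\xi=s+e$, and let $L$ be the centralizer of $s$ in $S$. The closure of $O$ is the homogeneous bundle $S\times_L(s+\overline{Le})$. By Theorem \ref{thm:hp}, $\cX$ is Gorenstein and has rational singularities. In particular it is Cohen--Macaulay.

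The affine variety $\cX$ has finitely many orbits, all of even dimension. Let $\cX'$ be the open set formed by the orbits of codimension at most two. Its complement has codimension at least four, so local cohomology with support in the complement vanishes in degrees at most three. Therefore
$$H^0(\cX',\cO)=k[\cX],\qquad H^1(\cX',\cO)=H^2(\cX',\cO)=0 .$$

Near an orbit of codimension two, the group action makes $\cX'$ analytically a product of the orbit and a transversal surface. This surface is normal and Gorenstein with rational singularities, so it is smooth or has a du Val singularity. Repeatedly blowing up the reduced singular locus therefore yields a resolution $\cY\to\cX'$, which is locally the product of a manifold with the minimal resolution of the surface. As the singularities are rational, $\cO_\cY$ and $\cO_{\cX'}$ have the same cohomology.

The symplectic form of $O$ extends to the smooth locus of $\cX'$ by normality. It then extends to $\cY$, because du Val singularities are quotient singularities \cite[Section 2]{Be}. Its top power generates the canonical sheaf of $\cX'$, since $\cX'\setminus O$ has codimension at least two. The resolution is crepant, so the extended form is nondegenerate. \qed

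\noindent{\bf Proof of Proposition \ref{pro:ss}.}\ Let $\cQ$ be the quantization of $\cY$ with period $[\omega]$, and $\mathcal A$ its algebra of global sections. Since $H^1(\cY,\cO)=0$, the algebra $\mathcal A$ is a flat complete deformation of $k[\cX]$.

The $\g$-module $k[\cX]$ is a direct sum of finite dimensional modules. By Whitehead's lemmas,
$$H^1(\g,k[\cX])=H^2(\g,k[\cX])=0 .$$
Working order by order in $\nu$, we see that $\g\to k[\cX]$ lifts to a homomorphism $\mu:\g\to(\mathcal A,[\,,]_\nu)$. Moreover, any two lifts differ by an automorphism $\exp(\nu\ad a)$ with $a\in\mathcal A$.

The period of $\cQ$ is even in $\nu$. By Theorem \ref{thm:bk}, $\cQ$ has an antiautomorphism $\tau$ which sends $\nu$ to $-\nu$ and is the identity modulo $\nu$. Then $\tau\mu$ is another lift. After composing $\tau$ with an automorphism as above, we may assume that $\tau\mu=\mu$.

The completion of $\cQ$ at $\xi$ is topologically generated by $\mu(\g)$, so $\tau^2=1$ on it. Lift formal Darboux coordinates at $\xi$ to $\tau$-invariant elements $y^i$. Their brackets $[y^i,y^j]_\nu$ are $\tau$-invariant. So the first error in the relations $[y^i,y^j]_\nu=\pi^{ij}$ occurs at an even power of $\nu$. By the Jacobi identity it is a closed two-form, and the formal Poincar\'e lemma removes it by a $\tau$-invariant correction. Iterating, we identify the completion, together with $\tau$, with $W$.

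In this way $\mu$ becomes a realization of $(\g,\xi)$. The variety $\cY$ is canonical, $\cQ$ is unique up to isomorphism, and $\mu$ is unique up to an automorphism of $\cQ$. Hence the class of the realization is compatible with isomorphisms of pairs.

It remains to show that $\mu$ is normalized. The action $\ad\mu$ of $\g$ on each $\mathcal A/\nu^r\mathcal A$ is locally finite, with the same irreducible constituents as $k[\cX]$. It therefore integrates to an action of $S$ on $\mathcal A$, and hence on its localization $\cQ|_O$. This action trivializes the pullback to $S$ of the bundle of completions. A section $f$ of $\cQ|_O$ becomes the function sending $g$ to the image of $g^{-1}f$ in $W$. So the flat connection becomes $d+\ad\mu(\theta)$, where $\theta$ is the Maurer--Cartan form of $S$.

A semisimple element of $\g_\xi$ lies in the Lie algebra $\mf t$ of a torus $T\subset S$ fixing $\xi$. By Lemma \ref{lem:linear}(i) we may assume that $T$ acts on $W$ through $Sp(V)$. Then
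$$\mu(Y)=\xi(Y)+Q(Y)+\lambda(Y),\qquad Y\in\mf t,$$
where $Q(Y)$ is quadratic and $\lambda\in\nu^2\mf t^*[[\nu^2]]$. Extend $\lambda$ to a $T$-invariant element of $\g^*[[\nu]]$.

Over $S/T$ the structure group is now reduced to $Sp(V)$, and $(\mu-\xi-\lambda)(\theta)$ is a lift of the connection form to $W$. Its curvature is
$$\tfrac12\xi([\theta,\theta])+\tfrac12\lambda([\theta,\theta]).$$
The period of $\cQ$ does not involve $\nu$, so the second summand is exact on $S/T$. Its class is, up to sign, the image of $\lambda$ under the Chern--Weil map $\mf t^*\to H^2_{DR}(S/T)$. This map is injective, because its kernel is the image of $H^1_{DR}(S)=0$. Hence $\lambda$ vanishes on $\mf t$, and $\mu$ is normalized. \qed

\end{document}
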